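\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\B{\mathbb B}
\def\C{\mathcal C}
\def\E{\mathbf E}
\def\N{\mathcal N}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\supp{\mathop{\rm Supp}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Doubly exponential lifetimes for Helmholtz resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the resonance width of a Helmholtz resonator can be when the wall of its neck is arbitrary, in any dimension $n\geq3$. Consider all necks of length $L$ lying between two coaxial tubes of radii $\eps$ and $K\eps$. If, to leading order, the normal derivative of the cavity mode keeps its sign at the mouth, the smallest width has the same exponential rate as for the straight neck. Otherwise, for $K$ large, it is $\exp(-e^{(\pi/2+o(1))L/\eps})$. Doubly exponentially small widths also occur for necks which, outside a piece of length $\O(\eps)$, are smooth and arbitrarily close to a straight tube.
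\end{abstract}

\maketitle

\section{Introduction}

A Helmholtz resonator is a cavity that communicates with the exterior through a thin neck, of length $L$ and radius of order $\eps$. When the neck is opened, each Dirichlet eigenvalue of the cavity becomes a resonance $\rho$, whose width $|\im\rho|$ is the inverse of the lifetime of the vibration. We ask how long this lifetime can be.

The convergence of the resonances as $\eps\to0$ is due to Beale \cite{Be}, and Hislop and Martinez \cite{HM} proved that their widths are exponentially small. Lower bounds are harder, because the wave may cancel inside the neck. They were obtained for special straight necks in \cite{MN1,MN2}. Then Duyckaerts, Grigis and Martinez \cite{DGM1} proved, for the first eigenvalue and any straight neck, that
\be\label{law}
\eps\ln|\im\rho|\longrightarrow-2\alpha_0L,
\ee
where $\alpha_0^2/\eps^2$ is the first eigenvalue of the cross-section. In \cite{DGM2} they extended this to excited states whose nodal set stays away from the mouth. Related estimates for dumbbell domains are in \cite{BHM,FT}, and walls of zero thickness are treated in \cite{YZ}. For a fixed smooth obstacle, Burq \cite{Bu} proved that all widths are bounded below by an exponential of the frequency. These results suggest that an exponential lower bound in $1/\eps$ might hold for every mode and every reasonable neck.

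Here we show that it does not, and we find the bound that replaces it (Theorem \ref{main}). There are exactly two regimes, and the Taylor expansion of the mode at the mouth decides between them. In the first one, no enlargement of the straight neck improves on (\ref{law}). In the second one, the smallest width obeys the law
$$
\eps\ln\ln\frac1{|\im\rho|}\longrightarrow\frac{\pi L}2,
$$
whose constant depends neither on the cavity nor on the dimension. Rough walls are used only to reach this constant: a doubly exponential lifetime is already possible with a smooth, almost straight wall (Theorem \ref{smooth}).

The lower bound in the second regime is of Phragm\'en--Lindel\"of type, and $\pi/2$ is the constant known for harmonic functions in a cylinder without boundary condition \cite{EC,AI}. The main point is that a resonant state can attain it. We run two dead-end ducts along the neck, one carrying a positive wave and the other a negative one, and couple them to the neck through many small windows. A duality argument shows that the couplings can be chosen to cancel the transmitted wave, and homogenization \cite{CM,DM} turns them into Dirichlet obstacles.

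For smooth walls, we pass back and forth between two families of waves while their frequency grows. This idea goes back to Pli\'s \cite{Pl}. Krymskii, Logunov and Pagano \cite{KLP} used it to obtain doubly exponential decay for operators with variable coefficients on a cylinder. In our case the operator is the Laplacian and only the wall may move. The gain comes from the fact that a corrugated tube is slightly longer for angular waves than for radial ones. Errors are removed in the manner of Lebeau and Robbiano \cite{LR}, by cancelling low modes and letting high modes decay. For the cancellation of a fixed number of modes by deforming a wall, see \cite{Ch} and references therein.

\section{Assumptions and results}

We use the geometry of \cite{DGM1}, with $n\geq3$. Let $\C$ and $\mathcal B$ be bounded open subsets of $\R^n$ with smooth boundary, such that $\overline\C\subset\mathcal B$, $\C$ is connected and $\mathcal B$ is contractible. The exterior $\E:=\R^n\setminus\overline{\mathcal B}$ is then connected. In coordinates $x=(x_1,x')$, we assume that the open segment from $0\in\partial\C$ to $M_0:=(L,0)\in\partial\mathcal B$ lies in $\mathcal B\setminus\overline\C$, and is transversal to both boundaries. With $\eps_0>0$ small and fixed, we set
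$$
\Omega(r):=\C\cup\E\cup\{-\eps_0<x_1<L+\eps_0,\ |x'|<r\}.
$$
We denote by $\B$ the unit ball of $\R^{n-1}$, and by $\alpha_0^2$ its first Dirichlet eigenvalue.

Let $\lambda_0$ be a simple Dirichlet eigenvalue of $\C$, and $u_0$ a real normalized eigenfunction, extended by $0$. By strong unique continuation at the boundary \cite{AE}, the inward normal derivative $b:=-\partial_\nu u_0$ does not vanish to infinite order. Thus, on $\partial\C$ near $0$,
\be\label{q}
b=q(x')+\O(|x'|^{d+1}),
\ee
where $q\neq0$ is a homogeneous polynomial of degree $d\geq0$.

Fix $K\geq1$. For $\eps$ small and any open set $\Omega$ between $\Omega(0)$ and $\Omega(K\eps)$, the Dirichlet Laplacian on $\Omega$ has exactly one resonance $\rho(\Omega)$ near $\lambda_0$ (Lemma \ref{exist}). We set
$$
\gamma_K(\eps):=\inf\big\{|\im\rho(\Omega)|\ ;\ \Omega\mbox{ open},\ \Omega(\eps)\subset\Omega\subset\Omega(K\eps)\big\}.
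$$
In all these resonators, the straight tube of radius $\eps$ is open from end to end.

\begin{theorem}\label{main}
{\rm(a)} If $q$ does not change sign, then for every $K\geq1$,
$$
\lim_{\eps\to0_+}\eps\ln\frac1{\gamma_K(\eps)}=2\alpha_0L.
$$
{\rm(b)} If $q$ changes sign, there is $K_0$ such that for every $K\geq K_0$,
$$
\lim_{\eps\to0_+}\eps\ln\ln\frac1{\gamma_K(\eps)}=\frac{\pi L}2.
$$
\end{theorem}

\begin{theorem}\label{smooth}
Assume that $q$ changes sign, and let $p\in\mathbb N$, $\delta>0$. There exist $c>0$, $t_e>0$ and a bounded open set $\N_0$, all independent of $\eps$, with the following property. For every small $\eps$ there is $r_\eps\in C^\infty(\R\times\partial\B)$, with $\|r_\eps-1\|_{C^p}\leq\delta$ and with each derivative bounded uniformly in $\eps$, such that
$$
\Omega_\eps:=\C\cup\E\cup\eps\Big(\N_0\cup\Big\{(t,y)\,;\ t_e<t<\tfrac{L+\eps_0}\eps,\ |y|<r_\eps\big(t,\tfrac y{|y|}\big)\Big\}\Big)
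$$
is connected and satisfies
$$
\exp(-e^{2L/\eps})\leq|\im\rho(\Omega_\eps)|\leq\exp(-e^{c/\eps}).
$$
\end{theorem}

\begin{remark}
For $K=1$ and $d=0$, part {\rm(a)} is the result of \cite{DGM1,DGM2} for a round neck. Part {\rm(b)} applies whenever $d$ is odd, in particular when the mouth is at a simple zero of $\partial_\nu u_0$. An example is the second eigenvalue of a slightly elongated ellipsoid of revolution, with the mouth on the equator.
\end{remark}

\begin{remark}
The necks that we construct are tuned for each $\eps$. The theorems describe the extreme behavior and say nothing about typical necks. The constant $c$ in Theorem \ref{smooth} is not sharp, and both constructions use $n\geq3$.
\end{remark}

\section{Background properties}

Fix $R$ with $\overline{\mathcal B}\subset B_R:=\{|x|<R\}$, and let $\Lambda(\rho)$ be the outgoing Dirichlet-to-Neumann operator of $\{|x|>R\}$. Let $X_\Omega\subset H^1(B_R)$ be the space of restrictions of elements of $H^1_0(\Omega)$. Then $\rho$ is a resonance if and only if the form
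$$
\mathfrak a_\rho(u,v):=\int_{B_R}(\nabla u\cdot\nabla\bar v-\rho u\bar v)-\langle\Lambda(\rho)u,v\rangle
$$
has a kernel in $X_\Omega$. In this section $\Omega(0)\subset\Omega\subset\Omega(K\eps)$. Here and below, $\eps$ is small and the constants $C,c>0$ are independent of $\eps$ and $\Omega$.

The traces of $\varphi\in X_\Omega$ on $\partial\C$ and $\partial\mathcal B$ are supported in sets of area $\O(\eps^{n-1})$. Hence the Sobolev trace inequality gives
\be\label{trace}
\int_{\partial\C\cup\partial\mathcal B}|\varphi|\,d\sigma\leq C\eps^{n/2}\|\varphi\|_{H^1(B_R)}.
\ee

\begin{lemma}\label{exist}
There is exactly one resonance $\rho=\rho(\Omega)$ in a fixed small disc centered at $\lambda_0$. Its resonant state $u$ can be normalized by $\int uu_0=1$, and then
$$
|\rho-\lambda_0|+\|u-u_0\|_{H^1(B_R)}\leq C\eps^{d+n/2}.
$$
\end{lemma}
\begin{proof}
Take $\mathfrak a_{-1}$ as the scalar product of $H^1(B_R)$, and let $\pi_\Omega$ be the orthogonal projection onto $X_\Omega$. The equation reads $u=\pi_\Omega\mathcal K(\rho)u$, where $\mathcal K$ is compact, holomorphic and independent of $\Omega$. An $H^1$ function vanishing in $\mathcal B\setminus\overline\C$ belongs to $X_{\Omega(0)}$, so $\bigcap_{r>0}X_{\Omega(r)}=X_{\Omega(0)}$. Therefore $\pi_\Omega\to\pi_{\Omega(0)}$ strongly and $\pi_\Omega\mathcal K\to\pi_{\Omega(0)}\mathcal K$ in norm, uniformly in $\Omega$. By Rellich's theorem, the only resonance of $\Omega(0)$ near $\lambda_0$ is the simple eigenvalue $\lambda_0$. The first assertion follows from the operator Rouch\'e theorem \cite{GS}.

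The same convergence shows that $\mathfrak a_\rho(u,v)+\langle u,u_0\rangle\langle u_0,v\rangle$ is uniformly invertible in the disc. Hence the normalization is possible, and $u$ is bounded. We also have
$$
\mathfrak a_\rho(u-u_0,\varphi)=(\rho-\lambda_0)\int u_0\bar\varphi+\int_{\partial\C}b\bar\varphi\,d\sigma .
$$
The left-hand side vanishes for $\varphi=\bar u$, so (\ref{q}) and (\ref{trace}) give the bound on $\rho-\lambda_0$. The uniform invertibility then gives the bound on $u-u_0$.
\end{proof}

\begin{lemma}\label{far}
Let $u^{(l)}$ be the component of $u|_{|x|=R}$ on the spherical harmonics of degree $l$. Then, locally uniformly in $R$,
$$
\|u^{(l)}\|_{L^2}^2\leq(C(l+1))^{2l+n}|\im\rho|.
$$
\end{lemma}
\begin{proof}
Let $k^2=\re\rho$. From $\im\mathfrak a_\rho(u,u)=0$ and $\Lambda(\rho)-\Lambda(k^2)=\O(|\im\rho|)$, we get $\im\langle\Lambda(k^2)u,u\rangle\leq C|\im\rho|$. In degree $l$, the operator $\im\Lambda(k^2)$ is the multiplication by $2/(\pi R|H^{(1)}_\mu(kR)|^2)$, where $\mu=l+\frac n2-1$. Finally $|H^{(1)}_\mu(kR)|\leq(C(l+1))^\mu$.
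\end{proof}

\begin{lemma}\label{quasi}
If $\lambda\in\R$, $w\in H^1_0(\Omega\cap B_R)$ and $\|w-u_0\|_{L^2}\leq\frac12$, then
$$
|\im\rho(\Omega)|\leq C\|(\Delta+\lambda)w\|_{H^{-1}(\Omega)}.
$$
\end{lemma}
\begin{proof}
Pair $(\Delta+\lambda)w$ with $u$, cut off outside $B_R$. The result is $(\lambda-\rho)\int uw$, and $|\int uw|\geq\frac14$ by Lemma \ref{exist}.
\end{proof}

\section{A lower bound for all modes}

We set $T:=L/\eps$. In this section we prove:

\begin{proposition}\label{universal}
For any $K\geq1$ and $\delta>0$, one has $\gamma_K(\eps)\geq\exp(-e^{(\pi/2+\delta)T})$ for $\eps$ small enough.
\end{proposition}
\begin{proof}
Assume $|\im\rho|\leq e^{-\Gamma}$, with $\Gamma$ large. We use Lemma \ref{far} for $l\leq\Gamma/(4\ln\Gamma)$. For larger $l$ we use $\|u^{(l)}\|\leq Ce^{-cl}$, which holds by analyticity. This gives $|u|\leq Ce^{-c\Gamma/\ln\Gamma}$ on $\{R<|x|<R+1\}$.

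Fix $a<1$ and $0<r_0<(1-a)/4$. At distance at least $c\eps$ from $\partial\Omega$, interior estimates give $|u|\leq CT^{n/2}$ locally. For a ball $B$, set $\mu(B):=\ln(T^n/\sup_B|u|)$. By the three-ball inequality, $\mu$ changes by a bounded factor at each step of a Harnack chain. Let $B_0:=B(0,r_0\eps)$ and $B_1:=B(M_0,2r_0\eps)$. Chains of $\O(\ln T)$ balls join $B_0$ to a fixed ball of $\C$, where $u$ is close to $u_0$, and $B_1$ to a fixed ball of $\{R<|x|<R+1\}$. Hence
\be\label{chains}
\mu(B_0)\leq T^C,\qquad \mu(B_1)\geq T^{-C}\,\Gamma/\ln\Gamma .
\ee

For $|y|<r_0$, let $F(t):=T^{-n}u(\eps t,\eps y)$. The function $u(\eps z)e^{\eps\sqrt\rho\,s}$ is harmonic in $(z,s)\in\R^{n+1}$. Expanding it in homogeneous polynomials on balls of radius $1-2r_0$, we see that $F$ extends holomorphically to the rectangle $\{-1<\re t<T+1,\ |\im t|<a\}$, with $|F|\leq1$. Moreover $|F|\leq e^{-\mu(B_1)}$ on the slit $[T-r_0,T+r_0]$.

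The harmonic measure of this slit is at least $c\cos(\pi\im t/2a)$ on $\{\re t=T-1\}$. By comparison with $\sinh(\pi(\re t+1)/2a)\cos(\pi\im t/2a)$, it is at least $ce^{-\pi T/2a}$ on $[-r_0,r_0]$. The two-constants theorem gives $\mu(B_0)\geq ce^{-\pi T/2a}\mu(B_1)$. With (\ref{chains}), we obtain $\Gamma/\ln\Gamma\leq T^Ce^{\pi T/2a}$, and $a<1$ is arbitrary.
\end{proof}

\section{The case without change of sign}

Part (a) of Theorem \ref{main} follows from the bound $|\im\rho(\Omega(\eps))|\leq C_\delta e^{-(2\alpha_0-\delta)T}$ of \cite{HM} and from the next proposition.

\begin{proposition}
If $q\geq0$, then $\gamma_K(\eps)\geq c\,\eps^{2d+2n}e^{-2\alpha_0T}$.
\end{proposition}
\begin{proof}
Let $\lambda:=\re\rho$, $\gamma:=|\im\rho|$ and $v:=u-u_0$. Fix a cylinder $\mathcal V=(-\eps_0,L+\eps_0)\times\{|x'|<r_1\}$, so thin that its first eigenvalue exceeds $\lambda_0+1$. On $\Omega\cap\mathcal V$, the Dirichlet operator $-\Delta-\lambda$ then has a positivity preserving inverse. Let $h\in H^1_0(\Omega\cap\mathcal V)$ solve $(-\Delta-\lambda)h=d\sigma_{\partial\mathcal B}$. Then $h\geq0$, and $\|h\|_{H^1}\leq C\eps^{n/2}$ by (\ref{trace}). We set
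$$
\mathfrak m:=\int_{\partial\C}h\,d\sigma,\qquad\mathfrak n:=\int_{\partial\mathcal B}|u|\,d\sigma .
$$
Comparison with the Green function of $-\Delta$ in the straight tube of radius $\eps$ gives
\be\label{m}
\mathfrak m\geq c\,\eps^ne^{-\alpha_0T}.
\ee

Fix $\chi\in C_0^\infty(\mathcal V)$ equal to $1$ near $[0,M_0]$. In $\C\cap\mathcal V$, the function $h$ is the Poisson integral of its trace. For poles $\xi=\O(\eps)$, the Poisson kernel is at most $C|x-\xi|^{1-n}$, and it is at least $c\eps^{1-n}$ at $x=(-\eps,0)$. The upper bound gives $\int_\C h\leq C\mathfrak m$, and $h\leq C\mathfrak m$ on $\C\cap\supp\nabla\chi$. The lower bound and Harnack's inequality give $h\geq c\eps^{1-n}\mathfrak m$ on the part $|x'|<\eps/2$ of the mouth. Since $q\geq0$, it follows that
$$
c\,\eps^d\mathfrak m\leq\int_{\partial\C}bh\,d\sigma\leq\int_{\partial\C}|b|h\,d\sigma\leq C\eps^d\mathfrak m .
$$
In $\E$, the function $v=u$ is the outgoing Poisson integral of its trace. Hence $|v|+|\nabla v|\leq C\mathfrak n$ on $\E\cap\supp\nabla\chi$.

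Now $(-\Delta-\lambda)(\chi v)=b\,d\sigma_{\partial\C}+F$, where
$$
F:=-[\Delta,\chi]v+(\lambda-\lambda_0)\chi u_0+(\rho-\lambda)\chi u.
$$
By Lemma \ref{exist} and the bounds above, $\int h|F|\leq C(\eps^{d+n/2}\mathfrak m+\eps^{n/2}\mathfrak n+\gamma)$. The symmetry and positivity of the Green function give
$$
\int_{\partial\mathcal B}u\,d\sigma=\int_{\partial\C}bh\,d\sigma+\int hF,\qquad
\mathfrak n\leq\int_{\partial\C}|b|h\,d\sigma+\int h|F|.
$$
Therefore $\mathfrak n\leq C(\eps^d\mathfrak m+\gamma)$, and then $|\int_{\partial\mathcal B}u\,d\sigma|\geq c\eps^d\mathfrak m-C\gamma$.

The outgoing Poisson kernel of $\E$ at energy $\lambda_0$, with pole $M_0$, cannot vanish on $\{|x|=R\}$, since it would then vanish in all of $\E$. So it has a coefficient $\beta\neq0$ on some spherical harmonic $Y$, and
$$
\int_{|x|=R}uY=\beta\int_{\partial\mathcal B}u\,d\sigma+o(1)\,\mathfrak n .
$$
By Lemma \ref{far} the left-hand side is $\O(\gamma^{1/2})$. Thus $\gamma^{1/2}\geq c\eps^d\mathfrak m$, and (\ref{m}) concludes the proof.
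\end{proof}

\section{Estimate near the mouth}\label{S_mouth}

From now on $q$ changes sign, all functions are real unless otherwise stated, and we use the variables $z=(t,y):=x/\eps$. Let $H$ be the half-space to which $\eps^{-1}\C$ converges. Given $K$, we take $t_*$ such that $\{t\geq t_*-2,\ |y|\leq K\}$ does not meet $\overline H$. We also take an integer $T'=T+\O(1)$ such that $\{0\leq t\leq T'+1,\ |y|\leq K\}$ does not meet $\eps^{-1}\overline\E$.

By a \emph{neck} we mean an open set $\N\subset\{|y|<K\}$ that coincides with a cylinder $\R\times\omega$ for $t<t_*+3$. The corresponding closed resonator is
$$
Q:=\eps^{-1}\C\cup\big(\N\cap\{-\eps_0/\eps<t<T'\}\big).
$$
Conditions on $t$ always refer to points of the neck. We use the norm $\|\nabla\cdot\|_{L^2}$ on $H^1_0(Q)$, and denote the dual norm by $\|\cdot\|_{-1}$.

Let $v_0(z):=\eps^{-d-1}u_0(\eps z)$, and let $\Pi$ be the $L^2$-projection onto $v_0$. For $\lambda$ in a small closed interval $I$ centered at $\lambda_0$, we set
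$$
\kappa:=\eps^2\lambda,\qquad P:=-\Delta-\kappa+\eps^2\Pi,\qquad\Xi:=\eps^2(1+\lambda_0-\lambda)v_0 .
$$
By the argument of Lemma \ref{exist} and scale invariance, $G:=P^{-1}:H^{-1}(Q)\to H^1_0(Q)$ exists for small $\eps$, with a bound depending only on $\C$ and $I$. All estimates below are uniform in $\lambda\in I$.

For any $u$, one has
\be\label{tau}
(-\Delta-\kappa)u=Pu-\Xi+\eps^2\tau v_0,\qquad
\tau:=\lambda_0-\lambda-\frac{\langle u-v_0,v_0\rangle}{\|v_0\|^2}.
\ee
If $\|\nabla(u-v_0)\|=\O(1)$, then $\|u-v_0\|=o(\|v_0\|)$, so $\tau$ has opposite signs at the two ends of $I$. Next, suppose that $u\in H^1_0(Q)$ vanishes for $t>T'-\frac12$, that $\|u-v_0\|\leq\frac12\|v_0\|$, and that $\Omega$ coincides with $\eps Q$ up to the section $t=T'$. Then Lemma \ref{quasi} gives
\be\label{crit}
|\im\rho(\Omega)|\leq C\|(\Delta+\kappa)u\|_{-1}.
\ee

Our constructions start from $U:=G\Xi$. We have $P(U-v_0)=\eps^{-d}b(\eps z)\,d\sigma$, so $\|\nabla(U-v_0)\|=\O(1)$. For a fixed neck $\N_\infty$, let $U_\infty$ be the finite energy solution of
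$$
-\Delta U_\infty=q\,d\sigma_{\partial H}\quad\mbox{in }H\cup\N_\infty,
$$
with Dirichlet condition.

\begin{lemma}\label{blow}
If $\N$ coincides with $\N_\infty$ on each bounded set for $\eps$ small, then $U-v_0\to U_\infty$ in $L^2_{loc}$.
\end{lemma}
\begin{proof}
On bounded sets, a change of the variable $t$ that tends smoothly to the identity maps $Q$ onto $H\cup\N_\infty$. Hence any weak limit of $U-v_0$ lies in the energy space of this domain. The terms of order zero in $P(U-v_0)$ tend to $0$ locally, and $\eps^{-d}b(\eps z)\to q$. So the limit is $U_\infty$.
\end{proof}

\begin{lemma}\label{feed}
Let $D_0:=\{|y|<2\sqrt n\}$. One can choose $K=K_0$, $t_*$, numbers $t^\pm<t_*$ and two balls $B^\pm\subset\{|y|<K_0-10\}$ with the following properties. The first Dirichlet eigenvalue of $B^\pm$ is $1/16$, and the sets $B^+,B^-,D_0$ are at mutual distance at least $10$. Moreover, if $\N_\infty$ has initial section $\omega=B^+\cup B^-\cup D$ with $D\subset D_0$, then
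\be\label{sign}
\pm U_\infty\geq c\dist(y,\partial B^\pm)\quad\mbox{on }\{t^\pm\}\times B^\pm .
\ee
\end{lemma}
\begin{proof}
Take unit vectors $y^\pm$ with $\pm q(y^\pm)>0$, and center $B^\pm$ at $Sy^\pm$, with $S$ large. Let the section $t=t^\pm$ lie at a fixed large distance beyond the point where the axis of $\R\times B^\pm$ leaves $H$. Write $U_\infty$ as the sum of the contributions of the three mouths.

On the mouth of $B^+$ we have $q\geq cS^d$. By domain monotonicity and Hopf's lemma in a fixed piece of $\R\times B^+$, its contribution is at least $cS^d\dist(y,\partial B^+)$ on $\{t^+\}\times B^+$, with $c$ independent of $S$. Near this section, the other two contributions are $\O(S^{d+2-n})$, by comparison with the Newtonian potential. They are harmonic there and vanish on the wall, so they are $\O(S^{d+2-n})\dist(y,\partial B^+)$. The same argument applies to $B^-$. We fix $S$ large, and then $K_0$ and $t_*$.
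\end{proof}

By Lemma \ref{blow} and elliptic regularity, (\ref{sign}) also holds for $U$ when $\eps$ is small.

\section{Estimate inside the neck}

Fix $1<a<a'<2$, and let $D:=(-a,a)^{n-1}$. Let $(\varphi_j)$ be the basis of normalized Dirichlet eigenfunctions of $D$ formed by products of sines, and write the eigenvalues as $\theta_j^2+\kappa$. For small $\eps$ we have $\theta_j\geq1$. For an integer $\ell$, we set
$$
\Sigma_\ell:=[0,\ell]\times\{-a,a\}\times[-a,a]^{n-2},\qquad\eta(\ell):=\exp(-e^{\pi\ell/2a'}).
$$

\begin{proposition}\label{observe}
Let $v=\sum c_je^{\theta_jt}\varphi_j(y)$ and $m(t):=\|v(t,\cdot)\|_{L^2(D)}$. Assume that $\ell$ is large and that $m(0)\geq\eta(\ell)\,m(\ell+2)$. Then
$$
S:=\max_{\Sigma_\ell}|\partial_\nu v|\geq c\,m(0),
$$
and the tangential gradient of $\partial_\nu v$ on $\Sigma_\ell$ is at most $Ce^{4\ell}S$.
\end{proposition}
\begin{proof}
Let $M:=m(\ell+2)$, and let $S'$ be the supremum of $|\partial_\nu v|$ on $\{t\leq\ell,\ y_1=\pm a\}$. Then $S'\leq S+Cm(1)$.

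Expand $v$ in sine series in $(y_2,\dots,y_{n-1})$. The coefficients $v_k(t,y_1)$ solve $\Delta v_k=\mu_k^2v_k$, where $\mu_k^2=\pi^2|k|^2/4a^2-\kappa\geq\frac14$. On the half-strip $\{\zeta=t+iy_1\,;\ t<\ell,\ |y_1|<a\}$, the complex function
$$
f:=(\partial_t-i\partial_{y_1})v_k+\mu_kv_k
$$
satisfies $2\bar\partial f=\mu_k\bar f$. It is bounded by $CM$, and by $CS'$ on the two long sides. We use the similarity principle of Bers and Vekua. Let $A:=\bar\partial f/f$, extended by $0$ at the zeros of $f$ and outside the half-strip, and let $s$ be the convolution of $A$ with $e^{-\zeta^2}/\pi\zeta$. On the half-strip, $|s|\leq C\mu_k$ and $e^{-s}f$ is holomorphic.

At a point with $t=t_0$, the harmonic measure $\omega$ of the short side is at most $Ce^{-\pi(\ell-t_0)/2a}$. We apply the two-constants theorem and the elementary inequality $X^{1-\omega}M^\omega\leq e(X+e^{-1/\omega}M)$. Since $\im f=-\partial_{y_1}v_k$, we get
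$$
\|v_k(t_0,\cdot)\|\leq Ce^{C'\mu_k}\Big(S'+M\exp(-ce^{\pi(\ell-t_0)/2a})\Big),
$$
with constants independent of $k$ and $t_0$. On the other hand, $\|v_k(t-r,\cdot)\|\leq e^{-\mu_kr}\|v_k(t,\cdot)\|$ for $r\geq0$. Taking $r=C'+1$ and summing over $k$, we obtain, for $t_0\geq C'+2$,
$$
e^{t_0-C'-2}m(1)\leq m(t_0-C'-1)\leq C\Big(S+m(1)+M\exp(-ce^{\pi(\ell-t_0)/2a})\Big).
$$
We fix $t_0$ so large that $m(1)$ is absorbed. Since $a<a'$, the last term is $o(m(0))$ as $\ell\to\infty$. This proves $S\geq cm(0)$.

The series shows that $\partial_\nu v$ extends holomorphically to a complex neighborhood of $\Sigma_\ell$ of fixed size, where it is $\O(M)$. So, on each piece $j\leq t\leq j+1$ of a face, it is within $Ce^{-cN}M$ in $C^1$ norm of a polynomial of degree $N$ in each variable. By Markov's inequality, its gradient is at most $CN^2(S+e^{-cN}M)$. We take $N=\lceil e^{2\ell}\rceil$, for which $e^{-cN}M\leq S$.
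\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

In view of Proposition \ref{universal}, it remains to construct a resonator with a small width. We keep $a,a',D$ as above, and set
\begin{gather*}
t_1:=\lfloor T^{1/2}\rfloor,\quad\ell_1:=\lfloor T^{1/4}\rfloor,\quad t_2:=2t_1,\quad\ell_2:=T'-t_2-4,\\
\delta_k:=3^{-5\ell_k},\qquad\beta_1:=e^{-t_1/2},\qquad\beta_2:=e^{-T^3},\qquad\eta:=\eta(\ell_2).
\end{gather*}
We shall prove that $\gamma_{K_0}(\eps)\leq C\eta$. This is enough, because $\ell_2\sim T$, $a'>1$ is arbitrary, and $\gamma_K$ decreases with $K$.

\subsection*{The ducts}
We call $\R\times D$ the corridor. For $k=1,2$, zone $k$ is the translate of $\Sigma_{\ell_k}$ by $t_k$; it consists of two rectangles. Above each of them we build two graphs $\Gamma^\pm$, using the height $s:=|y_1|-a$. For $0\leq j\leq5\ell_k$, consider the grids
$$
\mathcal L_j^+:=3^{-j}\mathbb Z^{n-1},\qquad\mathcal L_j^-:=\mathcal L_j^++(\tfrac12,\dots,\tfrac12).
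$$
Take the edges of $\mathcal L_j^\pm$ contained in the rectangle. Lift them to the height $3^{-j}$ for the sign $+$, and $\frac123^{-j}$ for the sign $-$. Add the vertical segments from their vertices down to $s=0$. Let $\Gamma^\pm$ be the union over $j$.

For $z\in\Gamma^+$ and $z'\in\Gamma^-$, at heights $s$ and $s'$, we claim that
\be\label{apart}
|z-z'|\geq c\max(s,s',\delta_k).
\ee
If both points lie on horizontal edges, this follows from their heights. Otherwise one of them projects onto a vertex. As $n-1\geq2$, there is then a horizontal coordinate that lies in $3^{-j}\mathbb Z$ for $z$ and in $\frac12+3^{-j'}\mathbb Z$ for $z'$, where $j,j'$ are the levels of the two points. These sets are at distance $\frac123^{-\max(j,j')}\geq\frac12\max(\min(s,s'),\delta_k)$, which gives (\ref{apart}).

We thicken $\Gamma^\pm$ by replacing each point by a ball of radius $c_0\max(s,\delta_k)$ and keeping the part in $\{s>0\}$. For $c_0$ small the two resulting sets are disjoint. In each graph, we prolong a vertical segment of level $0$ near $t=t_k$ up to the height $2$, and join it to $\{t<3t_1\}\times B^\pm$ by a pipe of fixed radius and bounded length. Since $n\geq3$, the pipes can avoid each other and all the other pieces. The neck $\N$ is the union of the corridor and of the two connected sets so obtained. We denote by $\F^\pm$ the parts of these two sets lying beyond the sections $t=t^\pm$.

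A \emph{window} of zone $k$ is an open disc of radius $c_0\delta_k/2$ in one of the rectangles, centered at a point $z_i\in\mathcal L^\pm_{5\ell_k}$ at distance at least $\delta_k$ from the edge. Its sign is $\mathsf s_i:=\pm1$. One half of the ball $B(z_i,c_0\delta_k)$ lies in the corridor and the other half in $\F^\pm$. For the moment the windows are closed, that is, they are part of $\partial Q$. Every point of zone $k$ is within $C\delta_k$ of windows of both signs.

Let $u$ solve $(\Delta+\kappa)u=0$ in $\F^\pm$, with $\pm u\geq0$ on $\partial\F^\pm$. Assume that $u$ satisfies (\ref{sign}) and vanishes on the windows of zone $k$. Then on these windows, on the side of the duct,
\be\label{flux}
-\mathsf s_i\,\partial_\nu u\geq e^{-t_k/4-C\ell_k}.
\ee
Indeed, $\kappa\geq0$ is small, so the maximum principle bounds $\pm u$ from below by the harmonic function with data $c\dist(y,\partial B^\pm)$ on the initial section and $0$ elsewhere. This function is at least $ce^{-t/4}$ on the axis of $B^\pm$ for $t\leq t_2+C$. From there each window is reached by a Harnack chain of $\O(\ell_k)$ balls: $\O(\ell_k)$ at level $0$, and $\O(1)$ at each further level. Hopf's lemma in the half-ball gives (\ref{flux}).

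\subsection*{Cancellation of the transmitted wave}
Fix a smooth $\chi_*\geq0$ with $\{\chi_*>0\}=\{|z|<c_0/2\}$. Let $\mathcal G$ be the compact convex set of the functions $g=g_1+g_2$, where
$$
g_k(z)=\sum_{i\ {\rm in\ zone}\ k}\mathsf s_ic_i\,\chi_*\Big(\frac{z-z_i}{\delta_k}\Big),\qquad0\leq c_i\leq\beta_k .
$$
We set $w_g:=g-GPg$ and $u_g:=U+w_g$. Thus $Pu_g=\Xi$ in $Q$, $u_g=g$ on both sides of the windows, and
\be\label{wg}
\|\nabla w_{g_k}\|\leq e^{C\ell_k}\beta_k=o(1).
\ee
On a window, we denote by $J(u)$ the sum of the inward normal derivatives of $u$ on the two sides. Let $Z:=(T'-1,T')\times D$.

\begin{lemma}\label{cancel}
For every $\lambda\in I$ there is $g\in\mathcal G$ such that $\|u_g\|_{L^2(Z)}\leq C\eta$.
\end{lemma}
\begin{proof}
The set $\{u_g|_Z\}$ is compact and convex. Considering its point of least norm, we see that it suffices to find, for each unit vector $h\in L^2(Z)$, some $g$ with $\langle u_g,h\rangle\leq C\eta$. Let $v:=Gh$. By Green's formula,
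$$
\langle u_g,h\rangle=\langle U,h\rangle+\int gJ(v)\,d\sigma .
$$
In the corridor, for $t_*-1<t<T'-1$, write $v=v^++v^-$ with $v^\pm=\sum c_j^\pm e^{\pm\theta_jt}\varphi_j$. Set $m(t):=\|v^+(t,\cdot)\|$ and $m_0:=m(t_*+2)$. The function $e^{-t}m(t)$ is non-decreasing, and $m(T'-2)\leq C$.

Let $\chi$ be a cut-off supported in the part $t\geq t_*$ of the corridor, and equal to $1$ there for $t\geq t_*+1$. Let $\zeta$ be a cut-off equal to $1$ outside the part $t\geq T'-3$ of the corridor, and to $0$ for $t\geq T'-2$. Then $v':=\zeta(v-\chi v^+)$ satisfies $Pv'=[\Delta,\chi]v^+-[\Delta,\zeta]v^-$, so
$$
\|Pv'\|_{-1}\leq Cm_0+Ce^{-T/2}\|\nabla v'\|.
$$
Hence $\|\nabla v'\|\leq Cm_0$. We deduce that
$$
\langle U,h\rangle=\langle P\chi U,v\rangle=-\langle[\Delta,\chi]U,v\rangle=\O(m_0).
$$
By elliptic estimates in the half-balls, we also deduce that
$$
J(v)=-\partial_\nu v^++\O(e^{C\ell_k}m_0)\quad\mbox{on the windows of zone }k.
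$$

If $m_0\leq\eta$, we take $g=0$. Otherwise we choose a zone as follows.
\begin{itemize}
\item If $m(t_2)\leq e^{T^4}m_0$, take $k=1$. Then $m(t_1)\geq ce^{t_1}m_0$, and $m(t_1)\geq\eta(\ell_1)m(t_1+\ell_1+2)$.
\item If $m(t_2)>e^{T^4}m_0$, take $k=2$. Then $m(t_2)\geq e^{T^4}\eta\geq\eta(\ell_2)m(t_2+\ell_2+2)$.
\end{itemize}
In both cases Proposition \ref{observe} applies to $v^+$ in zone $k$, and for every fixed $C$,
\be\label{gain}
\beta_ke^{-C\ell_k}m(t_k)/m_0\longrightarrow\infty .
\ee
Since $e^{4\ell_k}\delta_k\to0$, the function $\partial_\nu v^+$ keeps its sign, with modulus at least $cm(t_k)$, within distance $C\delta_k$ of a point where its modulus is maximal. This region contains windows of both signs. On one of them, therefore, $\mathsf s_iJ(v)\leq-cm(t_k)$. We take $c_i=\beta_k$ for this window and $0$ for all the others. Then
$$
\langle u_g,h\rangle\leq Cm_0-c\beta_k\delta_k^{n-1}m(t_k),
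$$
which is negative by (\ref{gain}).
\end{proof}

The set of pairs $(\lambda,g)$ satisfying the bound of Lemma \ref{cancel} is compact, and its fibers over $I$ are non-empty and convex. Hence it is connected, and it contains a pair for which the number $\tau$ of (\ref{tau}) vanishes. We fix this pair and write $u:=u_g$, so that $(\Delta+\kappa)u=0$ in $Q$.

\begin{lemma}\label{passive}
On every window, $\mathsf s_iJ(u)>0$.
\end{lemma}
\begin{proof}
In zone $1$ we apply (\ref{flux}) to $U$. On the side of the corridor, $\partial_\nu U=\O(e^{-t_1})$. On both sides, $|\partial_\nu w_g|\leq e^{-t_1/2+C\ell_1}$ by (\ref{wg}). These terms are negligible compared with $e^{-t_1/4-C\ell_1}$.

In zone $2$ we apply (\ref{flux}) to $u':=U+w_{g_1}$, which is allowed by (\ref{wg}) and the signs of $g_1$. This gives a lower bound $e^{-CT}$, while $|\partial_\nu w_{g_2}|\leq e^{CT-T^3}$. In the corridor, for $t>t_1+\ell_1$, we have
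$$
u'=\sum c'_j\sinh(\theta_j(T'-t))\varphi_j,\qquad\|u'\|_{L^2(Z)}\leq e^{-T^3/2}.
$$
For $t\geq t_2-1$, the terms with $\theta_j\leq T$ thus have total norm $\O(e^{CT^2-T^3/2})$. The other terms have total norm $\O(e^{-Tt_1/2})$, because $u'$ is bounded at $t=t_1+\ell_1+1$. So $\partial_\nu u'$ is negligible on the side of the corridor.
\end{proof}

\subsection*{Return to a Dirichlet obstacle}
Let $Q'$ be the union of $Q$ and of the windows on which $g\neq0$. Then $u\in H^1_0(Q')$, and
$$
(-\Delta-\kappa)u+J(u)\,d\sigma=0\quad\mbox{in }Q'.
$$
By Lemma \ref{passive}, $J(u)/u$ is positive and continuous on the open windows. We truncate it near their edges and spread it over a thin layer. This gives a continuous $V\geq0$, compactly supported in $Q'\cap\{|y_1|>1,\ t>t_*+3\}$, such that $\|Vu-J(u)d\sigma\|_{-1}\leq\eta$.

We now use the following case of the theorem of Dal Maso and Malusa \cite{DM} (see also \cite{CM}). \emph{Let $Q'$ be a bounded open set and $0\leq V\in C_c(Q')$. There are finite unions $\mathcal K_m$ of closed balls, contained in any given neighborhood of $\supp V$, such that for each $F\in H^{-1}(Q')$, the Dirichlet solutions of $-\Delta u_m=F$ in $Q'\setminus\mathcal K_m$ converge in $L^2$ to the Dirichlet solution of $(-\Delta+V)u=F$ in $Q'$.}

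We apply it, with $\eps$ fixed, to $F:=(-\Delta+V)u$. For $m$ large,
$$
\|(\Delta+\kappa)u_m\|_{-1}\leq2\eta,\qquad\|u_m\|_{L^2(Z)}\leq C\eta,\qquad\|u_m-v_0\|\leq\tfrac12\|v_0\|.
$$
The balls do not meet $\{|y|\leq1\}$, and $\Omega:=\eps(Q'\setminus\mathcal K_m)\cup\Omega(\eps)$ lies between $\Omega(\eps)$ and $\Omega(K_0\eps)$. Cutting off $u_m$ inside $Z$ and applying (\ref{crit}), we obtain $|\im\rho(\Omega)|\leq C\eta$. Theorem \ref{main} is proved. \qed

\section{Waves in an almost straight neck}

We turn to Theorem \ref{smooth}, where we may assume $p\geq2$ and $\delta$ small. Fix a non-constant $\varrho_0\in C^\infty([0,1])$, equal to $1$ near both ends, with $\|\varrho_0-1\|_{C^p}\leq\delta/2$. Set
$$
\mathsf c:=\frac13\Big(2+\int_0^1\frac{1+\varrho_0'^2/3}{\varrho_0}\Big),\qquad
\mathsf h:=\frac13\Big(2+\int_0^1\frac{\sqrt{1+\varrho_0'^2}}{\varrho_0}\Big).
$$
Both numbers are close to $1$, and the construction rests on the inequality $\mathsf c<\mathsf h$.

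For an integer $\ell$, let $\varrho$ consist of $\ell$ copies of $\varrho_0$ on $[\ell,2\ell]$, and equal $1$ elsewhere. Let $\mathcal Z:=\{|y|<\varrho(t)\}$. By a \emph{wave} we mean a solution of $(\Delta+\kappa)w=0$ that vanishes on the lateral wall, with $\kappa\in[0,1]$. We denote by $\|w\|_s$ and $\|w\|'_s$ the $L^2$ norms on $\{|t-s|<2\}\times\B$ and $\{|t-s|<1\}\times\B$.

\begin{lemma}\label{waves}
There is $C_0$ such that, for $\ell$ large and $N\geq N(\ell)$, there are waves $w^a,w^r$ in $\mathcal Z$, continuous in $\kappa$, with
\begin{gather*}
e^{-C_0N}\leq\|w^a\|'_0\leq\|w^a\|_0\leq e^{C_0N},\qquad e^{-C_0N}\leq\|w^r\|'_{3\ell}\leq\|w^r\|_{3\ell}\leq e^{C_0N},\\
\|w^a\|_{-3\ell}\leq e^{N(C_0+3\ell)},\qquad\|w^a\|_{3\ell}\leq e^{N(C_0-3\ell\mathsf h)},\\
\|w^r\|_0\leq e^{N(C_0+3\ell\mathsf c)},\qquad\|w^r\|_{6\ell}\leq e^{N(C_0-3\ell)}.
\end{gather*}
Moreover $\|w^a-e^{-\theta t}\phi\|_0\leq e^{N(C_0-\ell)}$, where $\phi$ is a normalized eigenfunction of $\B$, independent of $\kappa$, with eigenvalue $\theta^2+\kappa$.
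\end{lemma}
\begin{proof}
\emph{The angular wave.} Let $r:=|y|$ and $m:=\lfloor N\rfloor$. We work with functions $w(t,r)Y(y/r)$, where $Y$ is a fixed spherical harmonic of degree $m$. They satisfy $\int|\nabla w|^2\geq m^2\int w^2/r^2$. Let $\phi$ be the first eigenfunction of $\B$ of this form. The first zero of the Bessel function $J_\mu$ is $\mu+o(\mu)$, so $|\theta-N|\ell\leq N$ for $N\geq N(\ell)$. Take $\chi(t)$ equal to $1$ for $t<\ell-1$ and to $0$ for $t>\ell$. We set $w^a:=\chi e^{-\theta t}\phi+w'$, where $w'\in H^1_0(\mathcal Z)$ solves $(\Delta+\kappa)w'=-[\Delta,\chi]e^{-\theta t}\phi$.

Given $(t,r)$, let $(t',\varrho(t'))$ be the nearest point of the profile curve, $\mathsf d$ the distance to it, and $\mathsf k$ the curvature there. Set $\psi(t,r):=\int_0^{t'}\sqrt{1+\varrho'^2}/\varrho$. Since $\delta$ is small,
$$
|\nabla\psi|^{-1}\geq\varrho(t')(1-|\mathsf k|\mathsf d)\geq\varrho(t')-\frac{\mathsf d}{\sqrt{1+\varrho'(t')^2}}=r .
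$$
Thus $\Psi:=(m-1)|\psi-\ell|$ satisfies $m^2/r^2-|\nabla\Psi|^2-\kappa\geq1$. Agmon's identity gives
$$
\|e^\Psi w'\|\leq\|e^\Psi[\Delta,\chi]e^{-\theta t}\phi\|\leq e^{N(C-\ell)}.
$$
As $\psi=t$ for $t\leq\ell$ and $\psi=t+3\ell(\mathsf h-1)$ for $t\geq2\ell$, the assertions on $w^a$ follow.

\emph{The radial wave.} Let $s+i\varsigma$ map the planar domain $\{t+ir\,;\ |r|<\varrho(t)\}$ conformally onto $\{|\varsigma|<1\}$, preserving the ends and the real axis. The harmonic function $\varsigma-r$ is bounded by $\delta$ and vanishes on the straight parts of the boundary. Hence $s+i\varsigma-(t+ir)$ tends to real constants $c_\pm$ as $t\to\pm\infty$. The convergence holds with all derivatives, exponentially in $\dist(t,[\ell,2\ell])$ and uniformly in $\ell$.

The energy of $\varsigma$ on $\{|t|<X,\ r>0\}$ is the area of the image of this set, namely $2X+c_+-c_-+o(1)$. By Dirichlet's principle, with the competitor $r/\varrho(t)$,
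\be\label{conf}
c_+-c_-\leq\int_\R\Big(\frac{1+\varrho'^2/3}\varrho-1\Big)dt=3\ell(\mathsf c-1).
\ee
The function $B:=(r/\varsigma)^{(n-2)/2}$ is smooth, positive and even in $\varsigma$. Regard $(s,\varsigma)$ as cylindrical coordinates on $\R\times\B$. Then $w(t,r)$ is a wave if and only if $W:=Bw$ vanishes on the wall and solves
$$
(\Delta+\kappa)W=VW,\qquad V:=\frac{\Delta B}B+\kappa\Big(1-\frac{\partial(t,r)}{\partial(s,\varsigma)}\Big).
$$
Here $\int_\R\sup_\varsigma|V|\,ds$ is finite and independent of $N$.

Let $\phi_j$ be the normalized radial eigenfunctions of $\B$, with increasing eigenvalues $\theta_j^2+\kappa$. Choose $j_0$, independent of $\kappa$, with $\theta_{j_0}=N+\O(1)$. As a fundamental solution of $\partial_s^2-\theta_j^2$ we take
$$
k_j(s):=-\frac{e^{-\theta_j|s|}}{2\theta_j}\quad(j>j_0),\qquad
k_j(s):=\frac{\sinh(\theta_j|s|)}{\theta_j}\mathbf 1_{s<0}\quad(j\leq j_0).
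$$
In both cases $|e^{\theta_{j_0}s}k_j(s)|\leq1/2\theta_{j_0}$. For $N\geq N(\ell)$, the equation
$$
W=e^{-\theta_{j_0}s}\phi_{j_0}+\sum_j\big(k_j*\langle VW,\phi_j\rangle\big)\phi_j
$$
is therefore solved by contraction for the norm $\sup_se^{\theta_{j_0}s}\|W(s)\|_{L^2(\B)}$. Its solution satisfies $\frac12\leq e^{\theta_{j_0}s}\|W(s)\|\leq\frac32$ for all $s$. We set $w^r:=e^{\theta_{j_0}(3\ell+c_+)}W/B$ and use (\ref{conf}).
\end{proof}

We next deform a straight piece of the wall into $r=1+f$, where $f(t,y/r)$ is supported in $\{|t|<1\}$. We pull back the quadratic form of $-\Delta-\kappa$ by the map $r\mapsto r+\chi_0(r)f$, where $\chi_0$ is a cut-off to a neighborhood of $r=1$. This adds to the operator a term $A(f):H^1\to H^{-1}$, localized in $\{|t|<1\}$. It depends smoothly on small $f\in C^1$, and $A(0)=0$. For two waves $w$ and $v$, its linear part $\dot A(f)$ satisfies Hadamard's formula,
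\be\label{had}
\langle\dot A(f)w,v\rangle=-\int_{r=1}f\,\partial_\nu w\,\partial_\nu v\,d\sigma .
\ee
Let $\mathcal E_N$ be the span of the waves $e^{\pm\theta t}\varphi(y)$, where $\varphi$ runs over the eigenfunctions of $\B$ with eigenvalue at most $(9N)^2$.

\begin{lemma}\label{local}
Let $N\geq1$, and let $w$ be a wave with $e^{-C_0N}\leq\|w\|'_0\leq\|w\|_0\leq e^{C_0N}$. Every $X\in H^{-1}$ supported in $\{|t|\leq1\}$ can be written as $X=S+\dot A(f)w$, where $S$ annihilates $\mathcal E_N$ and, for every $j$,
$$
\|S\|_{-1}+\|f\|_{C^j}\leq C(j)\,e^{C_1N}\|X\|_{-1}.
$$
The constant $C_1$ depends only on $C_0$ and $n$. The pair $(S,f)$ is linear in $X$, and continuous in $\kappa$ if $w$ is.
\end{lemma}
\begin{proof}
Let $\Gamma:=\{|t|<\frac12\}\times\partial\B$. There is $\mu>0$ such that, for every wave with $\|v\|_0\leq1$ and every $E\subset\Gamma$ with $|E|\geq|\Gamma|/3$,
\be\label{small}
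\|v\|'_0\leq C\big(\sup\nolimits_E|\partial_\nu v|\big)^\mu .
\ee
Indeed, $v$ has a bounded holomorphic extension to a fixed neighborhood of $[-1,1]\times\overline\B$ \cite{MoN}. For such functions, smallness propagates with a H\"older bound from any set of measure bounded below \cite{Ve}. We use this from $E$ to $\Gamma$. The H\"older stability of the Cauchy problem \cite{LR} then gives a bound on an interior ball, from which we propagate once more.

Let $v,v'$ be two waves with $\|v\|_0,\|v'\|_0\leq1$, and let $\xi:=\|\partial_\nu v\,\partial_\nu v'\|_{L^2(\Gamma)}$. The product is $\O(\xi)$ on two thirds of $\Gamma$, so one of its factors is $\O(\xi^{1/2})$ on a third of $\Gamma$. By (\ref{small}), $\min(\|v\|'_0,\|v'\|'_0)\leq C\xi^{\mu/2}$. Now every $v\in\mathcal E_N$ satisfies $\|v\|_0\leq e^{CN}\|v\|'_0$, as one sees in the orthogonal basis $\cosh(\theta t)\varphi$, $\sinh(\theta t)\varphi$. Hence
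$$
\|\partial_\nu w\,\partial_\nu v\|_{L^2(\Gamma)}\geq e^{-CN}\|v\|_0\qquad(v\in\mathcal E_N).
$$
Take $0\leq\chi\in C_0^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. There is then a unique $v_X\in\mathcal E_N$ such that
$$
-\int_{r=1}\chi\,(\partial_\nu w)^2\,\partial_\nu v_X\,\partial_\nu v\,d\sigma=\langle X,v\rangle\qquad(v\in\mathcal E_N),
$$
and $\|v_X\|_0\leq e^{CN}\|X\|_{-1}$. By (\ref{had}) and elliptic regularity, $f:=\chi\,\partial_\nu w\,\partial_\nu v_X$ has the required properties.
\end{proof}

The last lemma produces the first wave from the cavity mode.

\begin{lemma}\label{entrance}
Let $\phi$ be an eigenfunction of $\B$ with eigenvalue $\alpha^2$. Let $t_e:=t_*+10$, $t_0\geq t_e+3$ and $\delta'>0$. There are $a_0>0$ and a neck $\N_\infty\subset\{|y|<K_0\}$, equal to $\R\times\B$ for $t>t_e$, such that $H\cup\N_\infty$ is connected and
$$
\|U_\infty-a_0e^{-\alpha(t-t_0)}\phi\|_{t_0}\leq\delta'a_0 .
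$$
\end{lemma}
\begin{proof}
For $t>t_e$, the function $U_\infty$ is the decaying harmonic extension of its trace on $\{t_e\}\times\B$. For the norm $\|\cdot\|_{t_0}$, this extension is continuous under weak convergence of measures of bounded mass. So it suffices to make the trace close, up to a positive factor, to a Riemann sum $\sum\mu_i\delta_{y_i}$ of $\phi\,dy$, with all $\mu_i\neq0$.

Take the two ducts of Lemma \ref{feed}, with $D=\emptyset$, and close them at $t=t_*+4$. Join them by disjoint pipes to small half-balls in $\{t<t_e\}$ centered at $z_i:=(t_e,y_i)$, using the duct with the sign of $\mu_i$. Let $U^0$ be the limit field for this neck, extended by $0$ to $\{t>t_e\}\times\B$. By (\ref{sign}), the maximum principle and Hopf's lemma, $b_i:=-\partial_tU^0(t_e-0,y_i)$ has the sign of $\mu_i$.

Now open in $\{t=t_e\}$ the discs of center $z_i$ and radius $hr_i$, where $r_i^n:=\mu_i/b_i$ and $h$ is small. The field becomes $U^0+U^h$, where $-\Delta U^h$ is the measure $-\partial_tU^0\,d\sigma$ on the discs. Hence $\|\nabla U^h\|=\O(h^{n/2})$. As $h\to0$, the function $(hr_i)^{-1}U^h(z_i+hr_iz)$ therefore converges weakly to $b_iE$. Here $E$ has finite energy, vanishes on $\{t=0,\ |y|\geq1\}$, and solves $-\Delta E=d\sigma_{\{0\}\times\B}$. Since $\int_{\{0\}\times\B}E=\|\nabla E\|^2>0$, the trace of $h^{-n}U^h$ converges to $\|\nabla E\|^2\sum\mu_i\delta_{y_i}$, with bounded mass. We fix $h$ small.
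\end{proof}

\section{Completion of the proof of Theorem \ref{smooth}}

We shall choose three large constants $M$, $\ell$, $N_0$, in this order, then the entrance $\N_\infty$, and finally $\eps$ small. The constants $C,c,C_1,C_2$ are independent of these choices.

\subsection*{An approximate solution}
Let $t_0:=t_e+\ell+1$ and $t_k:=t_0+3\ell k$. Let $k_*$ be the largest integer with $t_{k_*+1}\leq T'-2$. We modify $\N_\infty$ by giving it the radius $\varrho(t-t_k)$ on $[t_k,t_{k+1}]$, for each even $k\leq k_*$. The operators $P$ and $G$ refer to this modified neck, while $U$ refers to $\N_\infty$ itself. The two necks agree for $t<t_0+\ell$.

Set $\vartheta:=(\mathsf h/\mathsf c)^{1/5}>1$, and define
$$
\begin{array}{lll}
N_{k+1}:=\vartheta^3N_k,\quad&\nu_k:=\vartheta^4\mathsf cN_k\quad&\mbox{for $k$ even},\\
N_{k+1}:=\vartheta^{-2}N_k,&\nu_k:=\vartheta^{-1}N_k&\mbox{for $k$ odd}.
\end{array}
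$$
Then $N_k\geq\vartheta^{k/2}N_0$, and both $N_{k+1}$ and $\nu_k$ lie in $[N_k/2,2N_k]$. We take $\N_\infty$ and $a_0$ from Lemma \ref{entrance}, applied with $\delta'=e^{-\ell N_0}$ and with the function $\phi$ of Lemma \ref{waves} for $N=N_0$. We set $a_{k+1}:=a_ke^{-3\ell\nu_k}$.

Using Lemma \ref{waves} with $N=N_k$, we put $w_k:=a_kw^a(t-t_k,y)$ for $k$ even, and $w_k:=a_kw^r(t-t_{k-1},y)$ for $k$ odd. We have $\mathsf cN_{k+1}<\nu_k<\mathsf hN_k$ for $k$ even, and $N_{k+1}<\nu_k<N_k$ for $k$ odd, all the ratios being equal to $\vartheta$. So each wave dominates its two neighbors near its own point $t_k$:
$$
\|w_{k\pm1}\|_{t_k}\leq a_ke^{(C-c\ell)N_k}.
$$
By Lemmas \ref{blow} and \ref{entrance}, we also have $\|U-w_0\|_{t_0}\leq a_0e^{(C-\ell)N_0}$.

Let $Z_k:=\{|t-t_k|<1\}\times\B$. Let $\zeta_k$ be a cut-off equal to $1$ before $Z_k$, including the cavity, and to $0$ after $Z_k$. We define
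$$
W:=\zeta_0U+(\zeta_1-\zeta_0)w_0+\sum_{k=1}^{k_*}(\zeta_{k+1}-\zeta_{k-1})w_k .
$$
Then $PW-\Xi=\sum_{k=0}^{k_*+1}E_k$, with $E_k$ supported in $\overline{Z_k}$. Set $\eta_k:=e^{-MN_k}$. If $\ell$ is large compared with $M$, we obtain
\be\label{err}
\|E_k\|_{-1}+\|W-w_k\|_{H^1(Z_k)}\leq a_k\eta_k^2\quad(k\leq k_*),\qquad\|E_{k_*+1}\|_{-1}\leq a_{k_*+1}.
\ee

\subsection*{Correction of the wall}
The unknown is a family $X=(X_k)_{0\leq k\leq k_*}$ of sources supported in the sets $\overline{Z_k}$, in the unit ball of the norm $\max_k\|X_k\|_{-1}/(a_k\eta_k)$. Lemma \ref{local}, applied to $w_k/a_k$ and $X_k/a_k$, gives
\be\label{split}
X_k=S_k+\dot A(f_k)w_k,\qquad a_k^{-1}\|S_k\|_{-1}+\|f_k\|_{C^j}\leq C(j)e^{C_1N_k}\eta_k .
\ee
We take $M>C_1$. Since $a_{j+1}\leq a_je^{-\ell N_j}$, for large $\ell$ we have
\be\label{up}
\sum_{j\geq k}\|\nabla GS_j\|\leq Ce^{C_1N_k}a_k\eta_k .
\ee

Beyond $Z_k$, the function $GS_k$ is much smaller than this. Indeed, let $v$ be the finite energy solution of $(-\Delta-\kappa)v=S_k$ in $\R\times\B$. Since $S_k$ annihilates $\mathcal E_{N_k}$, only modes with $\theta\geq8N_k$ are present in $v$ for $|t-t_k|>1$. Our neck is straight for $|t-t_k|\leq\ell$. If $\chi$ cuts off in $\{\ell-1\leq|t-t_k|\leq\ell\}$, then $GS_k=\chi v+G[\Delta,\chi]v$. Using $a_{k+1}\geq a_ke^{-6\ell N_k}$, we get, for large $\ell$,
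\be\label{down}
\|GS_k\|_{H^1(Z_{k+1})}\leq Ce^{-8N_k(\ell-3)}\|S_k\|_{-1}\leq a_{k+1}\eta_{k+1}^2 .
\ee

Now set
$$
u:=W+\sum_{k=0}^{k_*}\zeta_{k+1}GS_k,\qquad P_f:=P+\sum_{k=0}^{k_*}A(f_k).
$$
With the convention $S_{-1}=0$, a direct computation gives
\be\label{resid}
P_fu-\Xi=\sum_{k=0}^{k_*}\big(X_k+\Phi_k(X)\big)+E_{k_*+1}-[\Delta,\zeta_{k_*+1}]GS_{k_*},
\ee
where
$$
\Phi_k(X):=E_k-[\Delta,\zeta_k]GS_{k-1}+\big(A(f_k)-\dot A(f_k)\big)w_k+A(f_k)(u-w_k).
$$
By (\ref{err}), (\ref{up}) and (\ref{down}), $\|u-w_k\|_{H^1(Z_k)}\leq Ce^{C_1N_k}a_k\eta_k$. Together with (\ref{split}), this bounds each of the four terms, and
$$
\|\Phi_k(X)\|_{-1}\leq e^{C_2N_k}a_k\eta_k^2
$$
for some $C_2\geq C_1$. The quantities $S_k$ and $f_k$ are linear in $X$, and $A$ is smooth, so the same bound holds for the Lipschitz constant of $\Phi_k$. We choose $M:=C_2+1$. Then $-\Phi$ is a contraction of the unit ball, with constant $e^{-N_0}$, and its fixed point depends continuously on $\lambda\in I$.

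For this fixed point, (\ref{resid}) gives $\|P_fu-\Xi\|_{-1}\leq Ca_{k_*+1}$. It also shows that $u-U=G(Pu-\Xi)$ stays bounded as $\eps\to0$. By the intermediate value theorem, we can choose $\lambda$ so that $\tau=0$ in (\ref{tau}).

Let $r_\eps$ be the radius of the modified neck plus $\sum f_k$. By (\ref{split}), $\|f_k\|_{C^j}\leq C(j)e^{-N_k}$, so $r_\eps$ satisfies the required bounds when $N_0$ is large. Let $\N_0:=\N_\infty\cap\{-C<t<t_e+1\}$, with $C$ large. We transport $u$ to the deformed neck and apply (\ref{crit}). This gives
$$
|\im\rho(\Omega_\eps)|\leq Ca_{k_*+1}\leq Ca_0\exp(-\vartheta^{k_*/2}),
$$
which is the upper bound, since $k_*\sim L/(3\ell\eps)$.

For the lower bound, note that the neck contains the tube $\{t>t_e,\ |y|<1-\delta\}$. Its beginning is joined to a fixed ball of the cavity, through the fixed set $\N_0$, by a Harnack chain of $\O(\ln T)$ balls. The proof of Proposition \ref{universal} therefore applies, with $\pi/2$ replaced by $\pi/(2(1-\delta))<2$. \qed

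\begin{thebibliography}{DGM2}

\bibitem[AE]{AE} V. Adolfsson, L. Escauriaza. $C^{1,\alpha}$ domains and unique continuation at the boundary. \emph{Comm. Pure Appl. Math.} 50, 1997.

\bibitem[AI]{AI} I.S. Arshon, M.A. Iglitskii. On the decrease of harmonic functions in a cylinder. \emph{Dokl. Akad. Nauk SSSR} 152, 775--778, 1963.

\bibitem[Be]{Be} J.T. Beale. Scattering frequencies of resonators. \emph{Comm. Pure Appl. Math.} 26, 549--563, 1973.

\bibitem[BHM]{BHM} R.M. Brown, P.D. Hislop, A. Martinez. Lower bounds on the interaction between cavities connected by a thin tube. \emph{Duke Math. J.} 73, 1994.

\bibitem[Bu]{Bu} N. Burq. D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel. \emph{Acta Math.} 180, 1998.

\bibitem[Ch]{Ch} L. Chesnel. A few techniques to achieve invisibility in waveguides. arXiv:2511.09172.

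\bibitem[CM]{CM} D. Cioranescu, F. Murat. A strange term coming from nowhere. In \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.

\bibitem[DM]{DM} G. Dal Maso, A. Malusa. Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125, 1995.

\bibitem[DGM1]{DGM1} T. Duyckaerts, A. Grigis, A. Martinez. Resonance widths for general Helmholtz resonators with straight neck. arXiv:1504.05425.

\bibitem[DGM2]{DGM2} T. Duyckaerts, A. Grigis, A. Martinez. Excited resonance widths for Helmholtz resonators with straight neck. arXiv:1709.00894.

\bibitem[EC]{EC} M.A. Evgrafov, I.A. Chegis. Generalization of the Phragm\'en--Lindel\"of theorem on analytic functions to harmonic functions in space. \emph{Dokl. Akad. Nauk SSSR} 134, 259--262, 1960.

\bibitem[FT]{FT} V. Felli, S. Terracini. Singularity of eigenfunctions at the junction of shrinking tubes, Part I. arXiv:1202.4414.

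\bibitem[GS]{GS} I.C. Gohberg, E.I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR Sb.} 13, 1971.

\bibitem[HM]{HM} P.D. Hislop, A. Martinez. Scattering resonances of a Helmholtz resonator. \emph{Indiana Univ. Math. J.} 40, 1991.

\bibitem[KLP]{KLP} S. Krymskii, A. Logunov, F. Pagano. Eigenfunctions with double exponential rate of localization. arXiv:2501.15354.

\bibitem[LR]{LR} G. Lebeau, L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations} 20, 1995.

\bibitem[MN1]{MN1} A. Martinez, L. N\'ed\'elec. Optimal lower bound of the resonance widths for a Helmholtz tube-shaped resonator. arXiv:1106.0990.

\bibitem[MN2]{MN2} A. Martinez, L. N\'ed\'elec. Optimal lower bound of the resonance widths for the Helmholtz resonator. arXiv:1402.6493.

\bibitem[MoN]{MoN} C.B. Morrey, L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. \emph{Comm. Pure Appl. Math.} 10, 1957.

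\bibitem[Pl]{Pl} A. Pli\'s. On non-uniqueness in Cauchy problem for an elliptic second order differential equation. \emph{Bull. Acad. Polon. Sci.} 11, 1963.

\bibitem[Ve]{Ve} S. Vessella. A continuous dependence result in the analytic continuation problem. \emph{Forum Math.} 11, 1999.

\bibitem[YZ]{YZ} A. Yusaini, X. Zhu. Helmholtz resonators: degeneration, regularity and expansions. arXiv:2612.16116.

\end{thebibliography}

\end{document}
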